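# A short proof of the Karol'–Nazarov theorem on tensor products of compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karol' and Nazarov found the spectral asymptotics of a tensor product of compact operators whose eigenvalue counting functions are slowly varying. We prove their theorem in full from one elementary lemma, applied twice. The proof uses only Tonelli's theorem and the definition of slow variation. The same argument shows exactly when the counting functions of the factors may be replaced by equivalent ones. We also include a direct proof of the resulting small ball asymptotics.

## 1. The theorem and earlier work

Let $T$ be a compact nonnegative self-adjoint operator with positive eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, repeated according to multiplicity. We write its counting function $\mathcal N(t,T)=\#\{n:\lambda_n>t\}$ in the variable $\tau=1/t$:

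$$F_T(\tau)=\mathcal N(1/\tau,T)=\#\{n:1/\lambda_n<\tau\}.$$

Unless stated otherwise, asymptotic relations refer to $\tau\to\infty$. An eventually positive function $h$ is *slowly varying* if $h(c\tau)\sim h(\tau)$ for every $c>0$. This property passes to equivalent functions.

For nondecreasing, unbounded, slowly varying functions $\varphi,\psi:[1,\infty)\to[0,\infty)$, Karol' and Nazarov define

$$(\varphi\star\psi)(\tau)=\int_1^\tau\varphi(\tau/\sigma)\,d\psi(\sigma).$$

We read this as a Lebesgue–Stieltjes integral over $[1,\tau]$, and we do not assume continuity.

**Theorem 1** (Karol'–Nazarov [1, Theorem 3.2 and Theorem 2.1(5)]). *Let $T,\widetilde T$ be compact nonnegative self-adjoint operators with $F_T\sim\varphi$ and $F_{\widetilde T}\sim\psi$, where $\varphi,\psi$ are as above. Then*

$$F_{T\otimes\widetilde T}\sim\varphi\star\psi .$$

*The function $\varphi\star\psi$ is again nondecreasing, unbounded and slowly varying, so the formula iterates to any finite number of factors.*

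### The known proof

The only earlier proof I know is that of [1]. It adapts the method of Karol', Nazarov and Nikitin [2] for regularly varying eigenvalues. Rastegaev [3] later used the same scheme for almost regular spectra. See [4] for a survey of the subject. All numbering and comments on [1] refer to its arXiv version.

That proof has three stages.

1. Properties of $\star$ are derived from the uniform convergence theorem for slowly varying functions, the existence of smooth equivalents, and integration by parts [1, Theorem 2.1].
2. The sum over eigenvalues is truncated and compared with an integral by inverting $\psi$. This gives a two-sided estimate with two boundary terms [1, Theorem 3.1].
3. The boundary terms, truncations and dilations are removed using the first stage.

The second stage also needs a repair. It uses the claim that $F_{\widetilde T}\sim\psi$ implies $\widetilde\lambda_n\psi^{-1}(n)\to1$, which fails for $\widetilde\lambda_n=e^{-n-\sqrt n}$ and $\psi=\ln$.

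### What is new

We compare the spectral counting measures directly with their asymptotic models. The second and third stages then disappear, and the first shrinks to a single inequality. No inverse function, sum-to-integral estimate, smoothing or uniform convergence theorem is needed. **Section 2 contains the whole proof.** Section 3 extracts a necessary and sufficient condition from it, and Section 4 treats small balls.

The ingredients have precedents. Counting products by Stieltjes integrals is classical in number theory and is used for tensor products in [5]. Convolutions of slowly varying functions were studied by Tull [6], and the preservation of slow variation appears in probabilistic form in Maller [7]. Our lemma is an averaging argument of Toeplitz type. Its counterpart for the model functions is [1, Theorem 2.1(2),(4)]. The simplification comes from proving it for arbitrary measures, where it already gives the spectral theorem. None of these results is assumed below.

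## 2. Proof of Theorem 1

By a *distribution function* we mean a finite-valued function $F(\tau)=\mu((0,\tau))$ that vanishes near $0$, where $\mu=dF$ is a positive measure on $(0,\infty)$, possibly of infinite mass. For example, $F_T$ is a distribution function, with a unit mass at each $1/\lambda_n$.

If $G$ is a distribution function and $f:(0,\infty)\to[0,\infty)$ is nondecreasing and vanishes near $0$, put

$$(f*G)(\tau)=\int_0^\infty f(\tau/\sigma)\,dG(\sigma).$$

This is finite, because only a compact range of $\sigma$ contributes. For two distribution functions, Tonelli's theorem identifies the convolution with the mass under a hyperbola:

$$(F*G)(\tau)=(dF\times dG)\{(x,y):xy<\tau\}=(G*F)(\tau). \tag{1}$$

This region contains the rectangle $(0,b)\times(0,\tau/b)$, so

$$(F*G)(\tau)\ge F(b)\,G(\tau/b)\qquad\text{for every }b>0. \tag{2}$$

**Lemma.** *Let $F,G$ be distribution functions, with $F$ unbounded and $G$ slowly varying. If $f$ is nondecreasing, vanishes near $0$, and $f\sim F$, then $f*G\sim F*G$.*

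*Proof.* Choose $a>0$ such that $f=F=0$ on $(0,a]$, and let $\varepsilon>0$. Since $f\sim F$ and both functions are bounded on bounded intervals, there is a constant $C$ such that

$$|f-F|\le\varepsilon F+C\,\mathbf 1_{(a,\infty)}\qquad\text{on all of }(0,\infty).$$

Evaluate at $\tau/\sigma$ and integrate against $dG(\sigma)$:

$$|(f*G)(\tau)-(F*G)(\tau)|\le\varepsilon\,(F*G)(\tau)+C\,G(\tau/a). \tag{3}$$

By (2) and the slow variation of $G$, every $b$ with $F(b)>0$ satisfies

$$\limsup_{\tau\to\infty}\left|\frac{(f*G)(\tau)}{(F*G)(\tau)}-1\right|
\le\varepsilon+\lim_{\tau\to\infty}\frac{C\,G(\tau/a)}{F(b)\,G(\tau/b)}
=\varepsilon+\frac{C}{F(b)}.$$

Let $b\to\infty$, and then $\varepsilon\to0$. ∎

*Proof of Theorem 1.* Put $F=F_T$ and $G=F_{\widetilde T}$. The positive eigenvalues of $T\otimes\widetilde T$ are the products $\lambda_m\widetilde\lambda_n$, so (1) gives $F_{T\otimes\widetilde T}=F*G$.

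Let $f$ be $\varphi$ extended by zero to $(0,1)$. Let $g$ be the distribution function of $d\psi$, so $g=0$ on $(0,1]$ and $g(\tau)=\psi(\tau-)-\psi(1)$ for $\tau>1$. Then $f*g=\varphi\star\psi$ and $f\sim F$. Also $g\sim\psi\sim G$, because $\psi(\tau/2)\le\psi(\tau-)\le\psi(\tau)$ and $\psi$ is unbounded and slowly varying.

Thus $F,G,g$ are unbounded, slowly varying distribution functions. Two applications of the lemma give

$$F_{T\otimes\widetilde T}=G*F\;\sim\;g*F=F*g\;\sim\;f*g=\varphi\star\psi. \tag{4}$$

Finally, $f*g$ is nondecreasing, and it is unbounded by (2) and (4). The lemma applied to $F(c\,\cdot)\sim F$ gives $(F*G)(c\tau)\sim(F*G)(\tau)$. So $F*G$ is slowly varying, and by (4) so is $\varphi\star\psi$. ∎

The endpoint convention in the definition of $\star$ does not matter. Omitting an endpoint amounts to setting $f(1)=0$ or deleting the atom of $dg$ at $1$, and (4) is unaffected.

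## 3. The exact condition

Slow variation entered the lemma only to make the last term of (3) negligible. This leads to a criterion with no regularity assumption.

**Proposition 2.** *For unbounded distribution functions $F,G$, the following are equivalent:*

*(a) $f*g\sim F*G$ for all distribution functions $f\sim F$ and $g\sim G$;*

*(b) $F(c\tau)+G(c\tau)=o\big((F*G)(\tau)\big)$ for every $c>0$.*

*Proof.* Assume (b). Inequality (3) gives $f*G\sim F*G$. Hence $f(c\tau)\sim F(c\tau)=o((G*f)(\tau))$ for every $c>0$. Now (3), with $(g,G,f)$ in place of $(f,F,G)$, gives $g*f\sim G*f$. By (1), this proves (a).

Assume (a), and take $g=G$ and $f=F+\mathbf 1_{(1/c,\infty)}\sim F$. Then $(f*g)(\tau)=(F*G)(\tau)+G(c\tau)$, so $G(c\tau)=o((F*G)(\tau))$. The estimate for $F(c\tau)$ follows by symmetry. ∎

For operators, (b) says that adding any single eigenvalue to either factor does not change the asymptotics of the tensor product.

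**Remark.** The intermediate estimate [1, Theorem 3.1] is used there only to prove Theorem 1. It can also be recovered from (4). With $\mathcal N_\otimes(t)=\mathcal N(t,T\otimes\widetilde T)$, it reads

$$\alpha_-(S+\widetilde S+I_-)\le\mathcal N_\otimes(t)\le\alpha_+(S+\widetilde S+I_+),\qquad
I_\pm=\int_{\alpha_\mp/\varepsilon}^{\varepsilon\alpha_\pm/t}\varphi\Big(\frac{\alpha_\pm}{t\sigma}\Big)\,d\psi(\sigma).$$

Here an integral over an empty range is zero, and $\alpha_\pm\to1$ as $\varepsilon\to0$. The functions $S,\widetilde S$ must satisfy $S\sim\varphi(1/t)\psi(1/\varepsilon)$ and $\widetilde S=o(\psi(1/t))$ as $t\to0$.

Fix a small $\varepsilon$ and take $\alpha_\pm=e^{\pm\varepsilon}$. Apply (4) with $f$ cut off below $1/\varepsilon$ and $dg$ cut off below $\alpha_\mp/\varepsilon$. Since $F*G$ is slowly varying, this gives $I_\pm\sim\mathcal N_\otimes(t)$. Also $\varphi(1/t)=o(\mathcal N_\otimes(t))$, by (2) with $F$ and $G$ interchanged. So the estimate holds for small $t$ with $S=\varphi(1/t)\psi(1/\varepsilon)$ and $\widetilde S=0$. For the remaining $t$, take $S=\mathcal N_\otimes(t)$ and $\widetilde S=-I_-$, and use $I_-\le I_+$.

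## 4. Small ball probabilities

In [1], Theorem 1 is turned into small ball asymptotics by quoting Nazarov [8, Theorem 2]. We prove that step as well, by the standard method of an exponential upper bound and a coordinatewise lower bound.

**Corollary 3** ([1], [8]). *Let $X_1,\dots,X_d$ be centered Gaussian fields whose covariance operators $T_j$ in $L_2(\mu_j)$ satisfy $F_{T_j}\sim\varphi_j$. Assume each $\varphi_j$ is nondecreasing, unbounded and slowly varying. Let $X$ be the centered Gaussian field with covariance operator $T=T_1\otimes\dots\otimes T_d$ in $L_2(\mu_1\times\dots\times\mu_d)$, and put*

$$\Phi=(\cdots(\varphi_1\star\varphi_2)\star\cdots)\star\varphi_d.$$

*If $u=u(r)\to\infty$ satisfies $\Phi(u)/(2u)\sim r$ as $r\to0$, then*

$$\ln\mathbf P\{\|X\|^2\le r\}\sim-\frac12\int_1^u\Phi(z)\,\frac{dz}{z}.$$

*Proof.* By Theorem 1, $F=F_T$ is slowly varying and $F\sim\Phi$. By the Karhunen–Loève expansion, $\|X\|^2$ has the law of $Q=\sum_j\lambda_j\xi_j^2$, where the $\xi_j$ are independent standard normal variables. Put

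$$n=F(u),\qquad L=\sum_{j\le n}\ln(u\lambda_j)=\int_0^uF(z)\,\frac{dz}z .$$

Then $u\lambda_j>1$ exactly when $j\le n$, and $ur\sim n/2$. For every $b>1$ we have $L\ge F(u/b)\ln b\sim n\ln b$, so $n=o(L)$. Also $L\sim\int_1^u\Phi(z)\,dz/z$, because the integrands are equivalent and the integrals diverge. It therefore suffices to show that

$$\ln\mathbf P\{Q\le r\}=-L/2+O(n). \tag{5}$$

*Upper bound.* Markov's inequality gives

$$\mathbf P\{Q\le r\}\le e^{ur}\,\mathbf E e^{-uQ}\le e^{ur}\prod_{j\le n}(1+2u\lambda_j)^{-1/2}\le e^{ur-L/2}.$$

*Lower bound.* Fix $0<\delta\le1/2$. For large $u$ we have $F(2z)\le(1+\delta)F(z)$ for all $z\ge u$. So for each $k\ge0$, at most $\delta(1+\delta)^kn$ indices satisfy $2^ku\le1/\lambda_j<2^{k+1}u$. Hence

$$\sum_{j>n}\lambda_j\le\frac{\delta n}{u}\sum_{k\ge0}\Big(\frac{1+\delta}2\Big)^k\le\frac{4\delta n}{u}.$$

Since $\delta$ is arbitrary, this tail is $o(r)$. By Markov's inequality, $\sum_{j>n}\lambda_j\xi_j^2\le r/2$ with probability at least $1/2$ when $r$ is small.

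For $j\le n$, the event $\lambda_j\xi_j^2\le1/(8u)$ has probability at least $c\,(u\lambda_j)^{-1/2}$ for an absolute constant $c>0$. This holds because $u\lambda_j>1$ and the normal density is bounded below on $[-1,1]$. If all these $n$ events occur, then $\sum_{j\le n}\lambda_j\xi_j^2\le n/(8u)\le r/2$ for small $r$. By independence,

$$\mathbf P\{Q\le r\}\ge\tfrac12\,c^{\,n}e^{-L/2}.$$

The two bounds prove (5). ∎
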